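\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\SS{{{\mathbb S}^{d-1}}}
\def\cD{\mathcal{D}}
\def\HHH{\mathscr{H}}
\def\NNN{\mathscr{N}}
\def\oN{\overline{\NNN}}
\def\BMO{\operatorname{BMO}}
\def\VMO{\operatorname{VMO}}
\def\BMOH{\operatorname{BMOH}}
\def\VMOH{\operatorname{VMOH}}

\begin{document}

\title[The Jackson estimate in BMO for the Newtonian kernel]
{A direct proof of the Jackson estimate in BMO for shifts of the Newtonian kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov and Petrushev proved that a function in the harmonic Besov space $B^{s\tau}_\tau$, $1/\tau=s/(d-1)$,
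on the unit ball of $\RR^d$ can be approximated in BMO with error $O(n^{-s/(d-1)})$
by linear combinations of $n$ shifts of the Newtonian kernel.
We give a short, self-contained proof for all $d\ge2$ and $s>0$ that uses no frames or atomic decompositions.
The approximant is obtained from a reproducing formula
by replacing the kernel with a piecewise Taylor polynomial.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

Let $B^d$ be the open unit ball in $\RR^d$, $d\ge 2$, and let $\Phi$ be the Newtonian kernel:
$\Phi(x):=|x|^{2-d}$ if $d>2$ and $\Phi(x):=\ln(1/|x|)$ if $d=2$.
This article is concerned with approximation from the sets
\begin{equation}\label{def-N}
\NNN_n:=\Big\{a_0+\sum_{j=1}^n a_j\Phi(\cdot-y_j) : a_j\in\CC,\ |y_j|>1\Big\},
\end{equation}
in which both the coefficients and the poles are free.
The error is measured in the harmonic $\BMO$ norm (Definition~\ref{def:BMOH}):
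\begin{equation*}
E_n(U)_{\BMOH}:=\inf_{G\in\NNN_n}\|U-G\|_{\BMOH}.
\end{equation*}
The main theorem of Ivanov and Petrushev \cite[Theorem 7.1]{IP3} says that
every $U$ in the harmonic Besov space $B^{s\tau}_\tau(\HHH)$, $s>0$, $1/\tau=s/(d-1)$, lies in $\VMOH$ and obeys
\begin{equation}\label{Jack}
E_n(U)_{\BMOH}\le cn^{-s/(d-1)}\|U\|_{B^{s\tau}_\tau(\HHH)},\quad n\ge1.
\end{equation}
Its prototype is Peller's theorem on rational approximation in $\BMO$ on the circle, see \cite{Pe}.

The proof in \cite{IP3} rests on the localized kernels of \cite{IP1} and on the frames built from them in \cite{IP2}.
It extends these frames to the separable parts of the Triebel-Lizorkin spaces $\mathcal F^{sq}_\infty$ on the sphere,
identifies $\BMO$ with $\mathcal F^{02}_\infty$,
and ends with a combinatorial argument on trees.

Our purpose is to prove the same theorem (Theorem~\ref{thm:main}) without these tools.
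We begin with an exact formula
\begin{equation*}
U(x)=\int_{B^d}K(x,z)f(z)\,dz.
\end{equation*}
Here $K$ is a radial derivative of the Poisson kernel, and the averages $a_Q$ of $|f|$
over Whitney type cells $C_Q$ form a sequence in $\ell^\tau$.
We cut each cell into $N_Q^d$ pieces and on each piece replace $K(x,\cdot)$ by a Taylor polynomial of fixed degree.
Cells with $N_Q=0$ are discarded.
Each piece costs a bounded number of poles.
The essential point is to let $N_Q$ depend not on $a_Q$ alone,
but on a weighted sum $M_Q$ of $a_Q$ and the averages over all cells between $C_Q$ and the sphere.
The total cost is then under control because $\{M_Q\}\in\ell^\tau$,
and the local errors form a Carleson measure because a certain sum telescopes.
No operator has to be inverted, and one kernel serves for all $s>0$.

Several ingredients come from earlier work.
The numbers $M_Q$, their $\ell^\tau$ bound, and their use in truncating a sequence in the Carleson norm
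go back to Rochberg and Semmes \cite{RS}; see also Rochberg and Taibleson \cite{RT}.
Dividing a budget of centers among the terms of a wavelet expansion is the method of
DeVore and Ron \cite{DR} and of Hangelbroek and Ron \cite{HR}.
The telescoping is an instance of the Bellman function technique \cite{NT}.
The expression of the Poisson kernel through the Newtonian kernel,
and the passage from derivatives to differences, appear in \cite{IP1}.
Proposition~\ref{prop:carleson} is a variant of the classical fact that
the balayage of a Carleson measure is in $\BMO$, see \cite[Chapter VI]{Ga}.
Reproducing formulas like ours are the starting point for the atomic decompositions of Coifman and Rochberg \cite{CR},
but we do not need those decompositions.
What is new here is the application of a budget governed by $M_Q$ directly to the reproducing formula.
Beyond textbook facts on harmonic functions, everything we use is proved below.

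\smallskip

\noindent
{\em Outline.}
Section~\ref{s2} introduces the kernel $K$ and the cells $C_Q$.
Section~\ref{s3} contains the reproducing formula and a sufficient condition for membership in $\BMOH$.
The main theorem is stated and proved in Section~\ref{s4}.

\smallskip

\noindent
{\em Notation.}
The letter $c$ stands for positive constants, not always the same, that depend at most on $d$ and $s$.
Any further dependence is shown by a subscript.

\section{Background and preliminary estimates}\label{s2}

\subsection{Notation and elementary inequalities}

We write $\BB(x,r)$ for the open Euclidean ball with center $x$ and radius $r$.
On the unit sphere $\SS$, $\sigma$ is the surface measure, $\omega_d:=\sigma(\SS)$,
and $B(y,r)$ is the cap with center $y$ and geodesic radius $r\le\pi$.
Its measure $|B(y,r)|$ is comparable to $r^{d-1}$.

The symmetric expression $[x,z]:=(1-2x\cdot z+|x|^2|z|^2)^{1/2}$ satisfies
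\begin{equation*}
[x,z]^2=|x-z|^2+(1-|x|^2)(1-|z|^2),
\qquad
[x,z]=\big||z|x-z/|z|\big|\quad(z\ne0).
\end{equation*}
Consequently, for $x,x',z\in\overline{B^d}$,
\begin{equation}\label{br-1}
|x-z|\le[x,z]\le2,\qquad \max\{1-|x|,1-|z|\}\le 1-|x||z|\le[x,z],
\end{equation}
\begin{equation}\label{br-2}
\big|[x,z]-[x',z]\big|\le|x-x'|.
\end{equation}

The next inequality is due to Hardy and Littlewood and to Fefferman and Stein \cite{FS}.
We include a known short proof, cf. \cite{Pa}.

\begin{lem}\label{lem:mean}
If $0<\tau<\infty$ and $W$ is harmonic near $\overline{\BB(z,r)}$, then
\begin{equation*}
|W(z)|^\tau\le c_\tau r^{-d}\int_{\BB(z,r)}|W(x)|^\tau dx.
\end{equation*}
\end{lem}

\begin{proof}
For $\tau\ge1$ use the mean value property and Jensen's inequality.
Let $\tau<1$. We may assume that $z=0$, $r=1$, and $W(0)\ne0$.
Let $y$ maximize $(1-|x|)^d|W(x)|^\tau$ on $\overline{B^d}$ and put $\delta:=1-|y|>0$.
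Then $|W|^\tau\le2^d|W(y)|^\tau$ on $\BB(y,\delta/2)$, so the mean value property gives
\begin{equation*}
\delta^d|W(y)|\le c\int_{\BB(y,\delta/2)}|W|\le c_\tau|W(y)|^{1-\tau}\int_{B^d}|W|^\tau.
\end{equation*}
Hence $|W(0)|^\tau\le\delta^d|W(y)|^\tau\le c_\tau\int_{B^d}|W|^\tau$.
\end{proof}

\subsection{Spherical harmonics and the kernel $K$}

The following standard facts can be found in \cite[Chapter 5]{ABR}.
A harmonic function $U$ on $B^d$ has a locally uniformly convergent expansion $U=\sum_{k\ge0}U_k$,
where $U_k$ is a harmonic polynomial, homogeneous of degree $k$.
Let $Z_k(x,z)$ be the reproducing kernel of the spherical harmonics of degree $k$,
extended to be homogeneous of degree $k$ in each variable. Then
\begin{equation}\label{zonal}
\int_\SS Z_k(x,\xi)U(t\xi)\,d\sigma(\xi)=t^kU_k(x),\quad 0<t<1,
\end{equation}
and $|Z_k(x,z)|\le c(k+1)^{d-2}|x|^k|z|^k$.
For $|x||z|<1$ the Poisson kernel is
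\begin{equation*}
P(x,z):=\sum_{k\ge0}Z_k(x,z)=\frac{1}{\omega_d}\,\frac{1-|x|^2|z|^2}{[x,z]^d}.
\end{equation*}
We shall work with the kernel
\begin{equation}\label{def-K}
K(x,z):=\frac{\partial}{\partial t}\big(tP(x,tz)\big)\Big|_{t=1}=\sum_{k\ge0}(k+1)Z_k(x,z).
\end{equation}
Let $\oN_n$ be the closure of $\NNN_n$ in $C^1(\overline{B^d})$.
This set is invariant under multiplication by scalars and addition of constants,
and $\oN_n+\oN_{n'}\subset\oN_{n+n'}$.

\begin{lem}\label{lem:kernel}
For every multi-index $\alpha$ and every $z\in B^d$ we have:

$(a)$ $|\partial_z^\alpha\nabla_xK(x,z)|\le c_\alpha[x,z]^{-d-1-|\alpha|}$ for $x\in B^d$;

$(b)$ $\partial_z^\alpha K(\cdot,z)\in\oN_n$ with $n=2^{|\alpha|+2}$.
\end{lem}

\begin{proof}
(a) Put $\rho:=[x,z]\le 2$.
The derivatives of order $i$ in $(x,z)$ of the polynomials $\rho^2$ and $1-|x|^2|z|^2$
are $O(\rho^{2-i})$ and $O(\rho^{1-i})$, respectively.
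Indeed, all these derivatives are bounded, $|\nabla\rho^2|\le c\rho$ by \eqref{br-2},
and $0\le 1-|x|^2|z|^2\le2\rho$ by \eqref{br-1}.
By the chain and product rules, the derivatives of order $i$ of $P$ are $O(\rho^{1-d-i})$.
As $K=P+z\cdot\nabla_zP$, this proves (a).

(b) The function $P(\cdot,0)$ is constant.
For $z\ne0$ put $y:=z/|z|^2$, so that $|y|>1$ and $[x,z]=|z||x-y|$.
With $\kappa:=\max\{d-2,1\}$ we have $\nabla\Phi(x)=-\kappa x/|x|^d$.
Since $|y|^2-|x|^2=-2y\cdot(x-y)-|x-y|^2$, we get
\begin{equation*}
\omega_d|z|^{d-2}P(x,z)=\frac{|y|^2-|x|^2}{|x-y|^d}
=-\frac{2}{\kappa}\,\frac{\partial}{\partial t}\Phi(x-ty)\Big|_{t=1}-|x-y|^{2-d}.
\end{equation*}
Here $|x-y|^{2-d}$ equals $\Phi(x-y)$ if $d>2$ and is constant if $d=2$.
The difference quotients in $t$ converge in $C^1(\overline{B^d})$, and so $P(\cdot,z)\in\oN_2$.
In the same way, since $P$ is smooth for $|x||z|<1$,
each further differentiation in $t$ or $z$ at most doubles the number of poles.
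Now (b) follows from \eqref{def-K}.
\end{proof}

\subsection{Nested sets in the ball}

For $j\ge0$ divide each face of $[-1,1]^d$ into $2^{j(d-1)}$ congruent closed $(d-1)$-dimensional cubes.
Let $\cD_j$ be the family of these cubes and $\cD:=\bigcup_{j\ge0}\cD_j$.
For $Q\in\cD_j$ put $\ell_Q:=2^{-j}$.
The $2^{d-1}$ cubes of $\cD_{j+1}$ contained in $Q$ are the \emph{children} of $Q$.
We attach to $Q$ a \emph{cell} and a \emph{box}:
\begin{align*}
C_Q&:=\{tu/|u| : u\in Q,\ 1-\ell_Q\le t\le1-\ell_Q/2\},\\
\widehat Q&:=\{tu/|u| : u\in Q,\ 1-\ell_Q\le t<1\}.
\end{align*}
The cells cover $B^d$ and overlap only in null sets,
and $\widehat R=\bigcup_{Q\subset R}C_Q$ for $R\in\cD$.
We need two more properties.

\begin{itemize}
\item[(P1)] For every integer $N\ge1$ the cell $C_Q$ can be cut into $N^d$ measurable pieces of diameter at most $c\ell_Q/N$.
\item[(P2)] A closed ball of radius $2^{-j}$ meets at most $c$ of the boxes $\widehat Q$, $Q\in\cD_j$.
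\end{itemize}
The first holds because $(t,u)\mapsto tu/|u|$ is Lipschitz on $[0,1]\times\partial[-1,1]^d$.
The second is trivial for $j=0$. For $j\ge1$ it holds because $z\mapsto z/\max_i|z_i|$ is Lipschitz on $\{1/2\le|z|\le1\}$.

\section{Harmonic Besov and BMO spaces on the ball}\label{s3}

\subsection{Integral representation in Besov spaces}

From now on $s>0$, $1/\tau=s/(d-1)$, and $\beta:=s+1$.
For these parameters the definition in \cite{IP} (see also \cite[\S3.1]{IP2}) reads as follows.

\begin{defn}\label{def:B}
For $U=\sum_kU_k$ harmonic on $B^d$ let $J^{-\beta}U:=\sum_k(k+1)^\beta U_k$, which is again harmonic on $B^d$.
Then $U\in B^{s\tau}_\tau(\HHH)$ means that
\begin{equation*}
\|U\|_{B^{s\tau}_\tau(\HHH)}
:=\Big(\int_0^1(1-r)^{\tau-1}\int_\SS|J^{-\beta}U(r\xi)|^\tau d\sigma(\xi)\,dr\Big)^{1/\tau}<\infty.
\end{equation*}
\end{defn}

\begin{prop}\label{prop:rep}
For every $U\in B^{s\tau}_\tau(\HHH)$ there is $f\in L^1(B^d)$ such that
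\begin{equation}\label{rep}
U(x)=\int_{B^d}K(x,z)f(z)\,dz,\quad x\in B^d,
\end{equation}
and the numbers $a_Q:=\ell_Q^{-d}\int_{C_Q}|f|$ satisfy
\begin{equation}\label{a-sum}
\sum_{Q\in\cD}a_Q^\tau\le c\|U\|_{B^{s\tau}_\tau(\HHH)}^\tau.
\end{equation}
\end{prop}

\begin{proof}
Put $W:=J^{-\beta}U$ and $f:=wW$, where
\begin{equation*}
w(z):=\frac{2^{\beta+1}}{\Gamma(\beta+1)}\,|z|^{2-d}\Big(\ln\frac1{|z|}\Big)^\beta.
\end{equation*}
The weight $w$ is integrable on $B^d$, and $w(z)\le c(1-|z|)^\beta$ for $1/2\le|z|<1$.
Hence $\int_{C_Q}w\le c\ell_Q^{\beta+d}$ for all $Q$.
Let $z_Q$ be a point of $C_Q$ at which $|W|$ is largest, so that $a_Q\le c\ell_Q^\beta|W(z_Q)|$.
On the ball $\BB_Q:=\BB(z_Q,\ell_Q/4)$ we have $\ell_Q/4\le1-|z|\le5\ell_Q/4$.
Since $\beta\tau-d=\tau-1$, Lemma~\ref{lem:mean} gives
\begin{equation*}
a_Q^\tau\le c\ell_Q^{\tau-1}\int_{\BB_Q}|W|^\tau\le c\int_{\BB_Q}(1-|z|)^{\tau-1}|W(z)|^\tau dz.
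\end{equation*}
A point $z$ belongs to balls $\BB_Q$ from at most three levels $\cD_j$,
and by (P2) to at most $c$ balls from each level.
Summation over $Q$ yields \eqref{a-sum}.
In particular $\{a_Q\}$ is bounded, and $f\in L^1(B^d)$ because $\sum_Q\ell_Q^d<\infty$.

In polar coordinates, \eqref{zonal} applied to $W$ gives
\begin{equation*}
\int_{B^d}Z_k(x,z)f(z)\,dz
=(k+1)^\beta U_k(x)\frac{2^{\beta+1}}{\Gamma(\beta+1)}\int_0^1t^{2k+1}\Big(\ln\frac1t\Big)^\beta dt
=\frac{U_k(x)}{k+1}.
\end{equation*}
For fixed $x\in B^d$ the series in \eqref{def-K} converges uniformly in $z\in B^d$.
Integrating it term by term we obtain \eqref{rep}.
\end{proof}

\subsection{The harmonic BMO space and Carleson measures}

For a cap $B=B(y,r)$ let $T(B):=\{t\xi : \xi\in B,\ \max\{1-r,0\}\le t<1\}$ and
\begin{equation*}
I_B(U):=\Big(\frac1{|B|}\int_{T(B)}|\nabla U(x)|^2(1-|x|)\,dx\Big)^{1/2}.
\end{equation*}
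The following is \cite[Definition 6.3]{IP3}.

\begin{defn}\label{def:BMOH}
A harmonic function $U$ on $B^d$ is in $\BMOH$ if
\begin{equation*}
\|U\|_{\BMOH}:=|U(0)|+\sup_BI_B(U)<\infty.
\end{equation*}
It is in $\VMOH$ if, in addition, $\sup_{y\in\SS}I_{B(y,r)}(U)\to0$ as $r\to0$.
\end{defn}

Every $x\in T(B(y,r))$ satisfies $|x-y|\le2r$. Therefore
\begin{equation}\label{smooth}
I_{B(y,r)}(G)\le cr\sup_{B^d}|\nabla G|.
\end{equation}
In particular, the infimum defining $E_n(U)_{\BMOH}$ does not change if $\NNN_n$ is replaced by $\oN_n$.

\begin{prop}\label{prop:carleson}
Let $\lambda>0$ and let $\nu$ be a positive measure on $B^d$
with $\nu(\widehat R)\le\lambda\ell_R^{d-1}$ for all $R\in\cD$.
If $F$ is harmonic on $B^d$ and
\begin{equation}\label{major}
|\nabla F(x)|\le\int_{B^d}\frac{1-|z|}{[x,z]^{d+1}}\,d\nu(z),\quad x\in B^d,
\end{equation}
then $I_B(F)\le c\lambda$ for every cap $B$.
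\end{prop}

\begin{proof}
Let $x\in\overline{B^d}$ and $r>0$.
If $[x,z]\le r$, then $1-|z|\le r$ and $|x-z|\le r$ by \eqref{br-1}.
By (P2), the set of such $z\in B^d$ is covered by at most $c$ boxes $\widehat R$ with $\ell_R\le 2r$
(for $r>1$ use the boxes of level zero).
Thus $\nu\{z:[x,z]\le r\}\le c\lambda r^{d-1}$.
Summing over the sets $\{z: 2^ir\le[x,z]<2^{i+1}r\}$, $i\ge0$, we get
\begin{equation}\label{tail}
\int_{[x,z]\ge r}\frac{d\nu(z)}{[x,z]^d}\le\frac{c\lambda}{r}.
\end{equation}
The integrand in \eqref{major} is at most $[x,z]^{-d}$, and $[x,z]\ge1-|x|$. So \eqref{tail} implies
\begin{equation}\label{bloch}
(1-|x|)|\nabla F(x)|\le c\lambda,\quad x\in B^d.
\end{equation}

Now fix $B=B(y,r)$. For all $z\in B^d$ we have by \eqref{br-1}
\begin{equation*}
\int_{T(B)}\frac{1-|z|}{[x,z]^{d+1}}\,dx
\le\int_{\RR^d}\frac{(1-|z|)\,dx}{\max\{|x-z|,1-|z|\}^{d+1}}\le c.
\end{equation*}
If $[y,z]>4r$, then $[x,z]\ge[y,z]/2$ on $T(B)$ by \eqref{br-2},
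and the integral on the left is at most $cr^d[y,z]^{-d}$.
Hence, by \eqref{major} and \eqref{tail},
\begin{equation*}
\int_{T(B)}|\nabla F|\le c\,\nu\{z:[y,z]\le4r\}+cr^d\int_{[y,z]>4r}\frac{d\nu(z)}{[y,z]^d}\le c\lambda r^{d-1}.
\end{equation*}
Together with \eqref{bloch} this gives $I_B(F)^2\le c\lambda^2$.
\end{proof}

\section{Nonlinear approximation in BMO}\label{s4}

\subsection{The main result}

\begin{thm}[Jackson estimate]\label{thm:main}
Let $d\ge2$, $s>0$, and $1/\tau=s/(d-1)$.
Every $U\in B^{s\tau}_\tau(\HHH)$ belongs to $\VMOH$, and
\begin{equation}\label{jackson}
E_n(U)_{\BMOH}\le cn^{-s/(d-1)}\|U\|_{B^{s\tau}_\tau(\HHH)},\quad n\ge1,
\end{equation}
with $c$ depending only on $d$ and $s$.
\end{thm}

\begin{rem}
Harmonic extension identifies $\BMO(\SS)$, $\VMO(\SS)$, and the Besov space $\mathcal B^{s\tau}_\tau(\SS)$
with $\BMOH$, $\VMOH$, and $B^{s\tau}_\tau(\HHH)$, with equivalent $($quasi-$)$norms; see \cite{FS, IP} and \cite[\S6]{IP3}.
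So Theorem~\ref{thm:main} is equivalent to its version on the sphere, \cite[Theorem 7.2]{IP3}.
The estimates in the spaces $\mathcal F^{0q}_\infty(\SS)$, through which \cite{IP3} reaches that version,
are neither used nor reproved here.
\end{rem}

The proof requires one lemma on sequences, to which we turn first.

\subsection{Two estimates for sequences}

Given nonnegative numbers $\{a_Q\}_{Q\in\cD}$, put
\begin{equation}\label{def-M}
M_R:=\ell_R^{1-d}\sum_{Q\subset R}a_Q\ell_Q^{d-1},\quad R\in\cD.
\end{equation}

\begin{lem}\label{lem:seq}
If $\sum_Qa_Q^\tau<\infty$, then
\begin{equation}\label{cost}
\sum_{Q\in\cD}M_Q^\tau\le c\sum_{Q\in\cD}a_Q^\tau,
\end{equation}
and for all $\lambda>0$ and $R\in\cD$
\begin{equation}\label{error}
\sum_{Q\subset R}\frac{a_Q\ell_Q^{d-1}}{(1+M_Q/\lambda)^2}\le\lambda\ell_R^{d-1}.
\end{equation}
\end{lem}

\begin{proof}
Put $L:=2^{d-1}$ and $(Aa)_Q:=L^{-1}\sum_{Q'}a_{Q'}$, where $Q'$ runs over the $L$ children of $Q$.
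Then $M=\sum_{k\ge0}A^ka$. Let $p:=\min\{\tau,1\}$.
We have $(Aa)_Q^\tau\le L^{-p}\sum_{Q'}a_{Q'}^\tau$,
by Jensen's inequality if $\tau\ge1$ and by the subadditivity of $t^\tau$ if $\tau<1$.
So $\|Aa\|_{\ell^\tau}\le L^{-p/\tau}\|a\|_{\ell^\tau}$.
Since $\|\cdot\|_{\ell^\tau}^p$ is subadditive, summing a geometric series gives \eqref{cost}.

The function $\varphi(t):=\lambda t/(\lambda+t)$ is concave on $[0,\infty)$,
with $0\le\varphi\le\lambda$ and $\varphi'(t)=(1+t/\lambda)^{-2}$.
As $M_Q-a_Q=L^{-1}\sum_{Q'}M_{Q'}$, two applications of concavity show that
\begin{equation*}
a_Q\varphi'(M_Q)\le\varphi(M_Q)-\varphi(M_Q-a_Q)\le\varphi(M_Q)-L^{-1}\sum_{Q'}\varphi(M_{Q'}).
\end{equation*}
Multiplying by $\ell_Q^{d-1}=L\ell_{Q'}^{d-1}$ we get
\begin{equation*}
a_Q\ell_Q^{d-1}\varphi'(M_Q)\le\ell_Q^{d-1}\varphi(M_Q)-\sum_{Q'}\ell_{Q'}^{d-1}\varphi(M_{Q'}).
\end{equation*}
Add these inequalities over all $Q\subset R$ up to any fixed level.
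The right-hand sides telescope to at most $\ell_R^{d-1}\varphi(M_R)\le\lambda\ell_R^{d-1}$, which proves \eqref{error}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $\|U\|_{B^{s\tau}_\tau(\HHH)}=1$.
Take $f$ and $a_Q$ from Proposition~\ref{prop:rep}, and $M_Q$ from \eqref{def-M}.
For $\lambda>0$, to be chosen below, put
\begin{equation*}
N_Q:=\big\lfloor(M_Q/\lambda)^{\tau/d}\big\rfloor,\qquad m:=\lceil2d/\tau\rceil.
\end{equation*}
By \eqref{a-sum} and \eqref{cost},
\begin{equation}\label{count}
\sum_{Q\in\cD}N_Q^d\le\lambda^{-\tau}\sum_{Q\in\cD}M_Q^\tau\le c\lambda^{-\tau}.
\end{equation}
Also, since $1+N_Q\ge\max\{1,M_Q/\lambda\}^{\tau/d}$,
\begin{equation}\label{gain}
(1+N_Q)^{-m}\le4(1+M_Q/\lambda)^{-2}.
\end{equation}

\smallskip

\noindent
{\em The approximant.}
If $N_Q=0$, put $\widetilde K(x,z):=0$ for $z\in C_Q$.
If $N_Q\ge1$, cut $C_Q$ into $N_Q^d$ pieces $\Omega$ as in (P1), pick a point $z_\Omega$ in each, and put
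\begin{equation*}
\widetilde K(x,z):=\sum_{|\alpha|<m}\frac{(z-z_\Omega)^\alpha}{\alpha!}\,\partial_z^\alpha K(x,z_\Omega),\quad z\in\Omega.
\end{equation*}
This defines $\widetilde K(x,z)$ for almost all $z\in B^d$. The function
\begin{equation*}
G(x):=\int_{B^d}\widetilde K(x,z)f(z)\,dz
\end{equation*}
is a linear combination of the functions $\partial_z^\alpha K(\cdot,z_\Omega)$, $|\alpha|<m$.
By Lemma~\ref{lem:kernel}(b) and \eqref{count}, there is a constant $c_1=c_1(d,s)$
such that $G\in\oN_n$ whenever $n\ge c_1\lambda^{-\tau}$.
Given $n\ge1$, we choose $\lambda:=(c_1/n)^{1/\tau}$.

\smallskip

\noindent
{\em The error.}
We claim that for $x\in B^d$ and almost all $z\in C_Q$
\begin{equation}\label{taylor}
|\nabla_x(K-\widetilde K)(x,z)|\le c(1+N_Q)^{-m}[x,z]^{-d-1}.
\end{equation}
For $N_Q=0$ this is Lemma~\ref{lem:kernel}(a).
Let $N_Q\ge1$, $z\in\Omega$, and let $\zeta$ lie on the segment joining $z$ to $z_\Omega$.
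Then $|\zeta|\le1-\ell_Q/2$, so $[x,\zeta]\ge\ell_Q/2$ by \eqref{br-1},
and $[x,z]\le[x,\zeta]+c\ell_Q\le c[x,\zeta]$ by \eqref{br-2}.
Taylor's formula and Lemma~\ref{lem:kernel}(a) now bound the left-hand side of \eqref{taylor} by
\begin{equation*}
c(\ell_Q/N_Q)^m\max_\zeta\,[x,\zeta]^{-d-1-m}\le cN_Q^{-m}[x,z]^{-d-1},
\end{equation*}
and the claim follows.

Define the measure $\nu$ by
\begin{equation*}
d\nu(z):=(1+M_Q/\lambda)^{-2}\,\ell_Q^{-1}|f(z)|\,dz,\quad z\in C_Q.
\end{equation*}
Then $\nu(C_Q)=a_Q\ell_Q^{d-1}(1+M_Q/\lambda)^{-2}$,
so \eqref{error} says precisely that $\nu(\widehat R)\le\lambda\ell_R^{d-1}$ for all $R\in\cD$.
We may differentiate \eqref{rep} under the integral sign, since $f\in L^1(B^d)$
and $|\nabla_xK(x,z)|\le c(1-|x|)^{-d-1}$.
From \eqref{taylor}, \eqref{gain}, and the inequality $\ell_Q\le2(1-|z|)$ on $C_Q$ we obtain
\begin{equation*}
|\nabla(U-G)(x)|\le c\int_{B^d}\frac{1-|z|}{[x,z]^{d+1}}\,d\nu(z).
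\end{equation*}
By Proposition~\ref{prop:carleson}, $\sup_BI_B(U-G)\le c\lambda$.
Adding a constant to $G$ we can also arrange that $G(0)=U(0)$. Therefore
\begin{equation*}
E_n(U)_{\BMOH}\le\|U-G\|_{\BMOH}\le c\lambda\le cn^{-1/\tau},
\end{equation*}
which is \eqref{jackson}.

Finally, $G$ has a bounded gradient. Hence \eqref{smooth} shows that $U\in\BMOH$ and
\begin{equation*}
\limsup_{r\to0}\,\sup_{y\in\SS}I_{B(y,r)}(U)\le\|U-G\|_{\BMOH}\le cn^{-1/\tau}.
\end{equation*}
Letting $n\to\infty$ we conclude that $U\in\VMOH$.
\qed

\end{document}
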